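\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\step}[1]{\medskip\noindent$\bullet$\ #1:\\}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf\Large Elliptic Quantum Toroidal Algebras, Serre Relations\\[1mm]
and the $q$-Fock Representation}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Konno and Oshima that the elliptic
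quantum toroidal algebra $U_{q,\kappa,p}(\gl_{N,tor})$, $N\geq 3$, acts
irreducibly with level $(0,1)$ on the $q$-Fock space. We show that the cubic
Serre expression, multiplied by one linear form, is a combination of the
quadratic relations. This form does not vanish on the weights of a skew Young
diagram with three boxes, so the Serre relations need no computation in the
representation. We derive the other relations from a local rule for adding a
box and from partial fractions of rational functions.
\end{abstract}

\section{Introduction}

The quantum toroidal algebra $U_{q,\kappa}(\gl_{N,tor})$ goes back to Ginzburg,
Kapranov and Vasserot \cite{GKV}. One of its basic modules is the $q$-Fock space,
which has a basis labeled by partitions. The action was found in \cite{STU,VV98}
and was realized on the equivariant K-theory of the cyclic quiver varieties in
\cite{VV99,Nagao}. Feigin, Jimbo, Miwa and Mukhin obtained it as a semi-infinite
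wedge of vector representations \cite{FJMM}. Recently Freitas and Mukhin
classified a large family of thin modules containing it, and gave explicit
formulas for their matrix coefficients \cite{FM}.

In the elliptic setting, Konno and Oshima defined the algebra
$U_{q,\kappa,p}(\gl_{N,tor})$ and constructed its irreducible level-$(0,1)$
representation on the same space \cite[Theorem 6.2, Corollary 6.3]{KO}. This
representation is the subject of their conjecture on elliptic cohomology, and it
enters the vertex operators of Konno and Smirnov \cite{KS}. Two approaches to the
theorem appear in \cite{KO}. The first follows \cite{FJMM}. It needs the vector
representation, the compatibility of the Drinfeld comultiplication with all the
relations, and a limit of submodules of tensor products. The second is the direct
verification in \cite[Appendix B]{KO}. It proceeds by cases, uses an elliptic
partial fraction formula, and treats the Serre relation by computing ten types of
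matrix coefficients of triple products.

Our purpose is to prove this theorem from the defining relations in a few lines
for each relation. The main point is that the quadratic relations alone imply
\[
\bigl(\kappa^{m_{ij}}(z_1+z_2)-(q+q^{-1})w\bigr)\,S^\pm_{ij}(z_1,z_2;w)=0,
\]
where $S^\pm_{ij}=0$ is the cubic Serre relation. On the Fock space the linear
factor can be cancelled, because a $2\times2$ square has more than three boxes.
Thus no triple product is ever evaluated. The remaining relations come from one
lemma on corners of Young diagrams, with $x^+$ and $x^-$ treated together. We use
no comultiplication, no addition formula for theta functions, and no result of
\cite{KO} or of the trigonometric theory. Setting $p=0$ proves the trigonometric
theorem as well. The results of \cite{KO} on $Z$-algebras concern non-zero values
of $c$ and are independent of the theorem considered here.

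Several ideas in the proof have a history. Products over the corners on one side
of a box occur in the Fock representation of Hayashi and Misra--Miwa \cite{H,MM}.
Computing $[x^+,x^-]$ by residues is standard \cite{VV99,Na}. Following the
eigenvalues of the Cartan currents box by box is the method of the crystal
representations in \cite{LY,GLY}, which include elliptic ones. It is also known
that, given the quadratic relations, the Serre relations amount to wheel
conditions; see \cite{E,FJMM2,Ne,NW}, and see \cite{D} for related reductions of
the Serre relations. Our Lemma \ref{lem:Serre} is an explicit form of this
principle: the two wheels span the plane on which the linear factor vanishes. What
we add is this identity and its use in place of the verification of the Serre
relations.

The sections are arranged in the following way. Sec.2 recalls the algebra and
proves the identity for the Serre expression. Sec.3 gives the rule for adding a
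box and states the theorem. Sec.4 contains the proof. In Appendix A we rewrite
the formulas in terms of the rows of a partition, which is the form of
\cite[Theorem 6.2]{KO}.

\section{Elliptic Quantum Toroidal Algebra $U_{q,\kappa,p}(\gl_{N,tor})$}

Let $N\geq3$ and $I=\Z/N\Z$. For $i,j\in I$ we set
\[
a_{ij}=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1},\qquad
m_{ij}=\delta_{i,j+1}-\delta_{i,j-1}.
\]
The parameters $q,\kappa\in\C^\times$ are generic, which means that
$q^a\kappa^b\neq1$ for $(a,b)\in\Z^2\setminus\{(0,0)\}$. We treat $p$ as a formal
variable; complex values are covered by Remark 1 in Sec.3. We write
$[n]=(q^n-q^{-n})/(q-q^{-1})$, $\delta(z)=\sum_{n\in\Z}z^n$,
$(z;p)_\infty=\prod_{n\geq0}(1-zp^n)$ and
\[
\theta(z)=(z;p)_\infty(p/z;p)_\infty,\qquad
g_{ij}(z)=\frac{(pq^{a_{ij}}z;p)_\infty}{(pq^{-a_{ij}}z;p)_\infty}.
\]
Note that $\theta(1/z)=-z^{-1}\theta(z)$, and that the coefficient of each power
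of $p$ in $g_{ij}(z)^{\pm1}$ is a polynomial in $z$.

\subsection{The defining relations}

Let $\FF$ be the field of meromorphic functions of the dynamical variables
$(h,P)$ of \cite{KO}. It carries the commuting shift automorphisms
\[
\sigma_j:\ h\mapsto h-\langle\al_j,h\rangle,\qquad
\tau_j:\ P_i\mapsto P_i+a_{ij}\qquad(j\in I),
\]
where $\al_j$ is a simple root. The shift $\tau_j$ is written $e^{-Q_j}$ in
\cite{KO}. Since $\sum_ja_{ij}=0$, we have $\prod_j\tau_j=\mathrm{id}$.

On a module of level $(0,l)$ one has, by definition, $q^{c/2}=1$ and
$\prod_iK^+_i=q^{-l}$. We therefore recall \cite[Definition 2.2]{KO} with
$q^{c/2}=1$. For the grading element $q^d$ see Remark 2 in Sec.3.

\begin{dfn}
The algebra $\cU$ is the topological algebra over $\FF[[p]]$ with generators
$\al_{i,n}$ $(n\neq0)$, $x^\pm_{i,n}$ $(n\in\Z)$ and invertible $K^\pm_i$, where
$i\in I$. Set $x^\pm_i(z)=\sum_nx^\pm_{i,n}z^{-n}$ and
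\begin{equation}\label{phi}
\begin{aligned}
\phi^+_i(z)&=K^+_i\exp\Bigl((q-q^{-1})\sum_{n\neq0}
 \frac{\al_{i,n}}{1-p^n}z^{-n}\Bigr),\\
\phi^-_i(z)&=K^-_i\exp\Bigl((q-q^{-1})\sum_{n\neq0}
 \frac{p^n\al_{i,n}}{1-p^n}z^{-n}\Bigr).
\end{aligned}
\end{equation}
For currents of the same sign, abbreviate
\[
\bigl\{x^\pm_{i_1}(z_1)\cdots x^\pm_{i_n}(z_n)\bigr\}
=\prod_{r<s}g_{i_ri_s}(\kappa^{-m_{i_ri_s}}z_s/z_r)^{\pm1}\
x^\pm_{i_1}(z_1)\cdots x^\pm_{i_n}(z_n).
\]
The $K^\pm_i$ and $\al_{i,n}$ commute with one another, the $\al_{i,n}$ commute
with $\FF$, and $\prod_iK^\pm_i$ are central. The other relations are, for
$f\in\FF$ and $\eta=\pm$,
\begin{align}
&x^+_j(z)f=\sigma_j\tau_j(f)x^+_j(z),\quad
 x^-_j(z)f=\sigma_j^{-1}(f)x^-_j(z),\quad
 K^\pm_jf=\tau_j(f)K^\pm_j,\label{dyn}\\
&K^\eta_ix^\pm_j(z)=q^{\pm\eta a_{ij}}x^\pm_j(z)K^\eta_i,\qquad
 [\al_{i,n},x^\pm_j(z)]=\pm\frac{[a_{ij}n]}{n}\kappa^{-nm_{ij}}z^nx^\pm_j(z),
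 \label{cartan}\\
&(\kappa^{m_{ij}}z-q^{\pm a_{ij}}w)\bigl\{x^\pm_i(z)x^\pm_j(w)\bigr\}
 =(\kappa^{m_{ij}}q^{\pm a_{ij}}z-w)\bigl\{x^\pm_j(w)x^\pm_i(z)\bigr\},
 \label{quad}\\
&[x^+_i(z),x^-_j(w)]=\frac{\delta_{i,j}}{q-q^{-1}}\,\delta(w/z)
 \bigl(\phi^+_i(z)-\phi^-_i(z)\bigr),\label{comm}\\
&[x^\pm_i(z),x^\pm_j(w)]=0\qquad\text{if } a_{ij}=0,\label{serre0}\\
&S^\pm_{ij}(z_1,z_2;w):=W_1-[2]W_2+W_3+(z_1\leftrightarrow z_2)=0
 \qquad\text{if } a_{ij}=-1,\label{serre}
\end{align}
where
\begin{gather*}
W_1=\bigl\{x^\pm_i(z_1)x^\pm_i(z_2)x^\pm_j(w)\bigr\},\qquad
W_2=\bigl\{x^\pm_i(z_1)x^\pm_j(w)x^\pm_i(z_2)\bigr\},\\
W_3=\bigl\{x^\pm_j(w)x^\pm_i(z_1)x^\pm_i(z_2)\bigr\}.
\end{gather*}
\end{dfn}

\subsection{The Serre relations}

\begin{lem}\label{lem:Serre}
Let $a_{ij}=-1$. The relations \eqref{quad} imply
\[
\bigl(\kappa^{m_{ij}}(z_1+z_2)-[2]w\bigr)\,S^\pm_{ij}(z_1,z_2;w)=0 .
\]
\end{lem}

\begin{proof}
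Take the upper sign. For the lower sign replace $q$ by $q^{-1}$ in the
coefficients below, which leaves $[2]$ unchanged. Put $y_r=\kappa^{m_{ij}}z_r$.
Exchanging two adjacent currents in a brace changes only the $g$-factor of that
pair, so \eqref{quad} may be applied inside $W_1,W_2,W_3$. For the pair $(i,j)$ it
gives
\begin{align*}
E_1&:=(qy_2-w)W_1-(y_2-qw)W_2=0,\\
E_2&:=(y_1-q^{-1}w)W_2-(q^{-1}y_1-w)W_3=0.
\end{align*}
For the pair $(i,i)$ it says that $(y_1-q^2y_2)W_1$ and $(y_1-q^2y_2)W_3$ are
antisymmetric in $z_1,z_2$. Comparing the coefficients of $W_1,W_2,W_3$, we find
\[
(y_1+y_2-[2]w)(W_1-[2]W_2+W_3)=(y_1-q^2y_2)(W_1-q^{-2}W_3)+[2](E_1-E_2).
\]
The right hand side is antisymmetric in $z_1,z_2$, so its symmetrization is zero.
\end{proof}

\section{Level-(0,1) Representation of $U_{q,\kappa,p}(\gl_{N,tor})$}

Fix $k\in I$ and $u\in\C^\times$, and put $q_1=\kappa q^{-1}$,
$q_3=\kappa^{-1}q^{-1}$.

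\subsection{Corners of Young diagrams}

A partition $\la$ is identified with its diagram
$\{(x,y)\mid x\geq1,\ 1\leq y\leq\la_x\}$. The diagonal, the content and the
weight of a box $X=(x,y)$ are
\[
d(X)=x-y,\qquad c(X)=d(X)+k\in I,\qquad
t_X=q_1^{y-1}q_3^{x-1}u=\kappa^{-d(X)}q^{2-x-y}u.
\]
Distinct boxes have distinct weights. We write $Y<X$ if $d(Y)<d(X)$.

A {\it corner} of $\la$ is a box $B$ which can be added to or removed from $\la$
so as to give a diagram, denoted $\la+B$ or $\la-B$. Each diagonal carries at most
one corner. Let $\cC_j(\la)$ be the set of corners of content $j$. To a corner we
attach the signed point $(\vep_B,v_B)$, where
\[
\vep_B=\begin{cases}+1&B\text{ removable},\\-1&B\text{ addable},\end{cases}
\qquad v_B=q^{-\vep_B}t_B.
\]

\begin{lem}\label{lem:box}
Let $X$ be addable to $\la$, and put $d=d(X)$, $t=t_X$. In passing from $\la$ to
$\la+X$, the signed points change as follows.
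\begin{itemize}
\item[(i)] On the diagonal $d$, the point $(-1,qt)$ is replaced by $(+1,q^{-1}t)$.
\item[(ii)] On the diagonal $d+m$, for $m=\pm1$, either $(-1,\kappa^{-m}t)$
appears or $(+1,\kappa^{-m}t)$ disappears.
\end{itemize}
Nothing else changes.
\end{lem}

\begin{proof}
Only $X=(x,y)$ and its four neighbors can change their status, and (i) is clear.
Consider the diagonal $d+1$. If $y=1$ or $(x+1,y-1)\in\la$, the only change is
that $(x+1,y)$ becomes addable, with $v=qq_3t=\kappa^{-1}t$. Otherwise the only
change is that $(x,y-1)$ ceases to be removable, and it had
$v=q^{-1}q_1^{-1}t=\kappa^{-1}t$. Transposition exchanges $\kappa$ and
$\kappa^{-1}$, and gives the case $d-1$.
\end{proof}

\subsection{The $q$-Fock representation}

Set $\psi(s)=q\,\theta(q^{-2}s)/\theta(s)$. It satisfies
$\psi(q^2s)\psi(1/s)=1$. For a corner $B$ put
\begin{equation}\label{psiB}
\psi_B(z)=\psi(qv_B/z)^{\vep_B}=
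\begin{cases}\psi(t_B/z)&B\text{ removable},\\
\psi(z/t_B)&B\text{ addable}.\end{cases}
\end{equation}
For $j\in I$ and $X\in\cC_j(\la)$ define
\[
\Phi_j(\la;z)=\prod_{B\in\cC_j(\la)}\psi_B(z),\qquad
A^+_{\la,X}=\prod_{\substack{B\in\cC_j(\la)\\B<X}}\psi_B(t_X),\qquad
A^-_{\la,X}=\prod_{\substack{B\in\cC_j(\la)\\B>X}}\psi_B(t_X).
\]
If $d(B)\neq d(X)$, then $t_B/t_X$ is not a power of $q$. Hence the $A^\pm_{\la,X}$
are invertible elements of $\C[[p]]$. So are the constants
$C_\pm=(pq^{\pm2};p)_\infty/(p;p)_\infty$.

The coefficient of each power of $p$ in $\Phi_j(\la;z)$ is a rational function of
$z$. Its poles in $\C^\times$ are simple and lie among the $t_B$. We denote its
expansions at $z=\infty$ and $z=0$ by $|_+$ and $|_-$, respectively.

Let $\gF^{(k)}(u)$ be the vector space over $\FF((p))$ with basis $\ket\la$
indexed by all partitions. An operator given on this basis is extended to the
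whole space by the commutation rule with $\FF$ in \eqref{dyn}.

\begin{thm}[Konno--Oshima]\label{main}
The formulas
\begin{align}
\phi^\pm_j(z)\ket\la&=\Phi_j(\la;z)\big|_\pm\,\ket\la,\label{actphi}\\
x^\pm_j(z)\ket\la&=C_\pm\sum_{\substack{X\in\cC_j(\la)\\ \vep_X=\mp1}}
 \delta(t_X/z)\,A^\pm_{\la,X}\,\ket{\la\pm X}\label{actx}
\end{align}
define an irreducible lowest weight representation of $\cU$ of level $(0,1)$ on
$\gF^{(k)}(u)$. Its lowest weight vector is $\ket\emptyset$, with lowest weight
\[
\Phi_j(\emptyset;z)=\Bigl(q^{-1}\frac{\theta(q^2u/z)}{\theta(u/z)}\Bigr)^{\delta_{j,k}}
\qquad(j\in I).
\]
\end{thm}

These are the formulas of \cite[Corollary 6.3]{KO}, where our $t_X$ is written
$q^2u_X$.

\medskip
\noindent{\it Remark 1.}\
In \cite{KO}, $p$ may also be a generic complex number with $|p|<1$, and the
infinite sums in the relations are then understood by analytic continuation. The
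proof covers this case. Regard $\phi^+_i-\phi^-_i$ as a single term. Then every
matrix coefficient of every term in the relations is a finite combination of
ratios of products $(pq^a\kappa^b;p)_\infty$; see \eqref{res} below. These products
are holomorphic in $|p|<1$. They are non-zero as long as no positive power of $p$
has the form $q^a\kappa^b$. For such $p$, both the relations and the non-vanishing
of $C_\pm A^\pm_{\la,X}$ survive the specialization.

\medskip
\noindent{\it Remark 2.}\
As in \cite{KO}, no action is assigned to $q^d$ when $u$ is a fixed number. If $u$
is an indeterminate, the substitution $u\mapsto qu$ supplies one. It conjugates
$\al_{j,n}$ to $q^n\al_{j,n}$ and $x^\pm_j(z)$ to $x^\pm_j(q^{-1}z)$.

\section{Proof of Theorem \ref{main}}

The relations \eqref{dyn} hold by construction. In each of the other relations
all terms act on $\FF$ by the same shift, and the coefficients in \eqref{actphi}
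and \eqref{actx} do not depend on $(h,P)$. It is therefore enough to test the
relations on the vectors $\ket\la$.

For $i,j\in I$, write $a=a_{ij}$, $m=m_{ij}$ and
\[
\gamma_{ij}(s)=q^{a}\,\frac{\theta(q^{-a}\kappa^{-m}s)}{\theta(q^{a}\kappa^{-m}s)}.
\]
The definition of $\theta$ gives
\begin{equation}\label{gamma}
\gamma_{ij}(w/z)^{\pm1}=
\frac{(\kappa^{m}q^{\pm a}z-w)\,g_{ij}(\kappa^{m}z/w)^{\pm1}}
     {(\kappa^{m}z-q^{\pm a}w)\,g_{ij}(\kappa^{-m}w/z)^{\pm1}},
\qquad \gamma_{ij}(s)\gamma_{ji}(1/s)=1.
\end{equation}
For two boxes put $\gamma(X,Y)=\gamma_{c(X)c(Y)}(t_Y/t_X)$. Thus
$\gamma(X,Y)\gamma(Y,X)=1$ whenever $|d(X)-d(Y)|\geq2$, in which case both factors
are finite.

\begin{lem}\label{lem:A}
Let $Y$ be addable to $\la$. Then $A^\pm_{\la+Y,Y}=A^\pm_{\la,Y}$. If $X\neq Y$ is
a corner of both $\la$ and $\la+Y$, then $|d(X)-d(Y)|\geq2$ and
\[
\frac{A^+_{\la+Y,X}}{A^+_{\la,X}}=
\begin{cases}\gamma(X,Y)&Y<X,\\1&Y>X,\end{cases}\qquad
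\frac{A^-_{\la+Y,X}}{A^-_{\la,X}}=
\begin{cases}1&Y<X,\\ \gamma(X,Y)&Y>X.\end{cases}
\]
\end{lem}

\begin{proof}
Let $j=c(Y)$ and $t=t_Y$. Since $N\geq3$, the three diagonals in Lemma
\ref{lem:box} have distinct contents. This gives the first claim. By that lemma
and \eqref{psiB}, adding $Y$ multiplies $\Phi_i(\la;z)$ by
\[
\psi(t/z)\psi(q^2t/z)\ \ (i=j),\qquad
\psi(q\kappa^{\mp1}t/z)^{-1}\ \ (i=j\pm1),\qquad 1\ \ (\text{otherwise}).
\]
In each case this factor is $\gamma_{ij}(t/z)$. The corner $X$ is unchanged, so it
lies on none of the three diagonals, and they are all on the same side of $X$. For
$i=c(X)$ and $z=t_X$, the factor therefore goes to $A^+$ if $Y<X$ and to $A^-$ if
$Y>X$.
\end{proof}

\step{The Cartan currents, \eqref{cartan} and the level}
Define
\begin{equation}\label{Kal}
K^\pm_i\ket\la=q^{\pm\sum_B\vep_B}\ket\la,\qquad
\al_{i,n}\ket\la=\frac{[n]}{n}\sum_B\vep_Bv_B^n\,\ket\la,
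\end{equation}
with sums over $B\in\cC_i(\la)$. From
$\log\theta(s)=-\sum_{n\neq0}s^n/(n(1-p^n))$ and $\psi(qs)=\psi(q/s)^{-1}$, the
expansions of $\psi(qs)$ at $s=0$ and $s=\infty$ are
\[
q\exp\Bigl(\sum_{n\neq0}\frac{q^n-q^{-n}}{n}\frac{s^n}{1-p^n}\Bigr),\qquad
q^{-1}\exp\Bigl(\sum_{n\neq0}\frac{q^n-q^{-n}}{n}\frac{p^ns^n}{1-p^n}\Bigr).
\]
Taking $s=v_B/z$, we see that \eqref{phi} and \eqref{Kal} yield \eqref{actphi}.
The operators \eqref{Kal} commute. By Lemma \ref{lem:box}, adding a box $X$ of
content $j$ increases $\sum_B\vep_B$ by $a_{ij}$, and increases
$[n]\sum_B\vep_Bv_B^n$ by $[a_{ij}n]\kappa^{-nm_{ij}}t_X^n$. Since
$t_X^n\delta(t_X/z)=z^n\delta(t_X/z)$, this is \eqref{cartan}. Finally,
$\sum_ia_{ij}=0$, and the empty diagram has a single corner, which is addable.
Hence $\prod_iK^\pm_i=q^{\mp1}$, and the level is $(0,1)$.

\step{\eqref{quad} and \eqref{serre0}}
Compare the coefficients of $\delta(t_X/z)\delta(t_Y/w)\ket{\la\pm X\pm Y}$, where
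$c(X)=i$ and $c(Y)=j$.

Suppose first that the two boxes can be added (for the lower sign, removed) in
either order. By Lemma \ref{lem:A}, the ratio of the coefficients in
$x^\pm_i(z)x^\pm_j(w)\ket\la$ and $x^\pm_j(w)x^\pm_i(z)\ket\la$ is
\[
\frac{A^\pm_{\la\pm Y,X}}{A^\pm_{\la,X}}\cdot
\frac{A^\pm_{\la,Y}}{A^\pm_{\la\pm X,Y}}=\gamma(X,Y)^{\pm1}.
\]
Indeed, one fraction is $1$ and the other is $\gamma(X,Y)^{\pm1}$ or
$\gamma(Y,X)^{\mp1}$. By \eqref{gamma}, this is the ratio required in \eqref{quad}.

Suppose next that only one order is possible. The relation \eqref{quad} is
symmetric under $(i,z)\leftrightarrow(j,w)$, so we may assume that $Y$ comes first.
Then the term occurs only on the left hand side. The box $X$ is a corner of
$\la\pm Y$ but not of $\la$, so Lemma \ref{lem:box} (ii) gives $a_{ij}=-1$ and
$q^{\pm1}t_X=\kappa^{-m_{ij}}t_Y$. Hence the prefactor
$\kappa^{m_{ij}}t_X-q^{\pm a_{ij}}t_Y$ vanishes.

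If $a_{ij}=0$, only the first case occurs and $\gamma(X,Y)=1$. This proves
\eqref{serre0}.

\step{\eqref{comm}}
Consider the terms in which $X$ is added and $Y\neq X$ is removed. The union and
the intersection of $\la$ and $\la+X-Y$ are diagrams, so both orders are possible.
By Lemma \ref{lem:A}, the ratio of the two coefficients is
\[
\frac{A^+_{\la,X}}{A^+_{\la-Y,X}}\cdot\frac{A^-_{\la+X,Y}}{A^-_{\la,Y}}=
\begin{cases}\gamma(X,Y)\gamma(Y,X)=1&Y<X,\\1&Y>X.\end{cases}
\]
These terms cancel in the commutator. The terms with $X=Y$ remain, and the first
claim of Lemma \ref{lem:A} gives
\[
[x^+_i(z),x^-_j(w)]\ket\la=\delta_{i,j}\,\delta(w/z)\,C_+C_-
\sum_{X\in\cC_i(\la)}\vep_XA^+_{\la,X}A^-_{\la,X}\,\delta(t_X/z)\ket\la.
\]
On the other hand, a rational function $F(z)$ with simple poles in $\C^\times$ is a
Laurent polynomial plus a sum $\sum_tc_t/(1-t/z)$, and then
$F|_+-F|_-=\sum_tc_t\,\delta(t/z)$. We apply this to each coefficient of
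$\Phi_i(\la;z)$ in $p$. We have
\[
(1-t_X/z)\psi_X(z)\big|_{z=t_X}
=\vep_X\frac{q\,\theta(q^{-2})}{(p;p)_\infty^2}=\vep_X(q-q^{-1})C_+C_-,
\]
and the other factors of $\Phi_i(\la;z)$ give $A^+_{\la,X}A^-_{\la,X}$ at $z=t_X$.
Therefore
\begin{equation}\label{res}
\Phi_i(\la;z)\big|_+-\Phi_i(\la;z)\big|_-=(q-q^{-1})C_+C_-
\sum_{X\in\cC_i(\la)}\vep_XA^+_{\la,X}A^-_{\la,X}\,\delta(t_X/z),
\end{equation}
and \eqref{comm} follows.

\step{Serre relation \eqref{serre}}
By \eqref{actx}, we have a finite sum
\[
S^\pm_{ij}(z_1,z_2;w)\ket\la=\sum s_{XYZ}\,
\delta(t_X/z_1)\delta(t_Y/z_2)\delta(t_Z/w)\,\ket{\la\pm X\pm Y\pm Z},
\]
in which $\{X,Y,Z\}$ is the difference of two nested diagrams. Each $s_{XYZ}$ is a
power series in $p$ whose coefficients are rational functions of $q,\kappa$,
regular at all generic values. Products of delta functions with distinct supports
are linearly independent. Hence Lemma \ref{lem:Serre} gives
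\[
\bigl(\kappa^{m_{ij}}t_X+\kappa^{m_{ij}}t_Y-qt_Z-q^{-1}t_Z\bigr)\,s_{XYZ}=0
\]
for all generic $q,\kappa$, and so identically in $q,\kappa$. It remains to see
that the first factor is not zero as a Laurent polynomial in $q,\kappa$.

If it were zero, its four monomials would cancel in pairs, so that
$t_X/t_Y=q^{\pm2}=(q_1q_3)^{\mp1}$. Then $\{X,Y\}=\{(x,y),(x+1,y+1)\}$ for some
$x,y$. A difference of two diagrams containing these boxes also contains
$(x+1,y)$ and $(x,y+1)$. This is impossible, since it has only three boxes. Hence
$s_{XYZ}=0$.

\step{Irreducibility and the lowest weight}
The points $v_B$ of a diagram are distinct. By the Vandermonde determinant, the
eigenvalues \eqref{Kal} of the $\al_{i,n}$ determine the signed points, hence the
corners, and hence $\la$. So every submodule is spanned by some of the vectors
$\ket\la$. The coefficients $C_\pm A^\pm_{\la,X}$ are non-zero, so a submodule
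containing $\ket\la$ contains all $\ket{\la\pm X}$. Any two diagrams are connected
by such steps, and the module is irreducible. The only corner of $\emptyset$ is
the addable box $(1,1)$, of content $k$ and weight $u$. Hence
$x^-_j(z)\ket\emptyset=0$ and $\Phi_j(\emptyset;z)=\psi(z/u)^{\delta_{j,k}}$, which
is the stated lowest weight.
\qed

\appendix
\section{The Formulas in Terms of Rows}

Let $\ell$ be the length of $\la$ and $u_s=q_1^{\la_s}q_3^{s-1}u$. Fix $j\in I$ and
set
\begin{align*}
r_s(z)&=\psi(q_1^{-1}u_s/z)=q\,\frac{\theta(q_3u_s/z)}{\theta(q_1^{-1}u_s/z)}
 &&\text{if }\la_s+j\equiv s+k,\\
r'_s(z)&=\psi(z/u_s)=q^{-1}\frac{\theta(q_1^{-1}q_3^{-1}u_s/z)}{\theta(u_s/z)}
 &&\text{if }\la_s+j+1\equiv s+k,
\end{align*}
with congruences modulo $N$. When the congruence fails, the factor is defined to
be $1$. These are the factors \eqref{psiB} that the boxes $(s,\la_s)$ and
$(s,\la_s+1)$ contribute when they are corners of content $j$.

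The box $(1,\la_1+1)$ is always a corner. If $\la_s>\la_{s+1}$, then $(s,\la_s)$
and $(s+1,\la_{s+1}+1)$ are both corners. If $\la_s=\la_{s+1}$, neither is a
corner, the two congruences agree, and $q_1^{-1}u_s=q^2u_{s+1}$. In that case
$r_s(z)r'_{s+1}(z)=1$. Consequently
\begin{gather*}
\Phi_j(\la;z)=\prod_{s=1}^{\ell}r_s(z)\prod_{s=1}^{\ell+1}r'_s(z),\qquad
A^+_{\la,(i,\la_i+1)}=\prod_{s=1}^{i-1}r_s(u_i)\,r'_s(u_i),\\
A^-_{\la,(i,\la_i)}=\prod_{s=i+1}^{\ell}r_s(q_1^{-1}u_i)
 \prod_{s=i+1}^{\ell+1}r'_s(q_1^{-1}u_i),
\end{gather*}
where $(i,\la_i+1)$ is an addable box and $(i,\la_i)$ a removable box of content
$j$. Their weights are $u_i$ and $q_1^{-1}u_i$, respectively.

After using $\theta(1/z)=-z^{-1}\theta(z)$, these are the coefficients in
\cite[Theorem 6.2]{KO}. There the sums run over the rows $i$, and the infinite
products are read with the above cancellation. The second product in the
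eigenvalue of $\phi^\pm_j(z)$ is printed in that theorem with upper limit $\ell$.
It must be $\ell+1$, as the stated lowest weight and \cite[Corollary 6.3]{KO}
show.

\end{document}
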